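\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\nr}{\mathrm{nr}}
\newcommand{\dm}{d_{\max}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\En}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\Prob}{\mathbb P}

\title{Shortest path separators and eigenvalue estimates for graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short combinatorial proof of a theorem of Amini and Cohen-Steiner: the normalized Laplacian eigenvalues of a graph with $n$ vertices, genus $g$ and maximum valence $\dm$ satisfy
$$\lambda_k^{\nr}(G)\le C\,\frac{\dm(g+k)}{n}.$$
The proof gives an explicit constant $C$, and the same bound for the standard Laplacian. It uses no Riemannian geometry, circle packings or flows. One separator theorem of Lipton--Tarjan type, which we derive from Euler's formula, is applied twice: first to find a metric on the graph, and then to find test functions.
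\end{abstract}

\maketitle

\section{Introduction}

A graph with many small Laplacian eigenvalues can be cut cheaply into many pieces, and the eigenvectors tell where to cut \cite{AM85,LOT14}. This is the reason for seeking eigenvalue bounds that hold throughout a class of graphs. For planar graphs, Spielman and Teng \cite{ST07} bounded the first nonzero eigenvalue by $O(\dm/n)$ using circle packings, and Kelner \cite{K06} carried their method to bounded degree triangulations of higher genus. Biswal, Lee and Rao \cite{BLR10} replaced the packing by a metric on the graph, obtained from a multicommodity flow problem. Along these lines Kelner, Lee, Price and Teng \cite{KLPT11} reached the $k$-th eigenvalue, with a bound of order $\dm\, gk\log^2 g/n$ for $g\ge2$.

The optimal dependence $g+k$ was first found for Riemannian surfaces. Hassannezhad \cite{H11} obtained it, sharpening a theorem of Korevaar \cite{K93}, from the uniformization theorem and the decompositions of metric measure spaces in \cite{GNY04,CM08}. Amini and Cohen-Steiner \cite{ACS18} then proved it for graphs. They build a surface with conical singularities from the graph, compare the two spectra by a transfer principle, and apply Hassannezhad's theorem in a version for singular metrics. Two recent extensions rest on the same analytic result. Kolbe and Spalding-Jamieson \cite{KS26} take the theorem of \cite{ACS18} as input and deduce bounds for the standard Laplacian and for reweighted eigenvalues.\footnote{They also report a machine-generated Lean formalization whose proof differs from their written one. We have not examined it.} Zhan and Zhou \cite{ZZ26} combine Hassannezhad's work with a transfer principle for Steklov eigenvalues.

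The purpose of this paper is to prove the theorem of Amini and Cohen-Steiner directly on the graph. The argument is self-contained apart from linear algebra and the basic topology of embedded graphs.

\subsection{Statement of the main theorem}
Throughout, $G=(V,E)$ is a connected simple graph with $n\ge2$ vertices. We write $d_v$ for the valence of a vertex $v$, and $\dm$ for the largest valence. The genus $g=g(G)$ is the least genus of a closed orientable surface in which $G$ embeds.

Functions on $V$ carry the inner product $\langle f,f'\rangle=\sum_v f(v)f'(v)$ and the associated norm. The standard Laplacian $\Delta$ is the symmetric operator with quadratic form
$$\En(f)=\sum_{\{u,v\}\in E}\bigl(f(u)-f(v)\bigr)^2 .$$
The normalized Laplacian is $D^{-1/2}\Delta D^{-1/2}$, where $D$ is the diagonal matrix of valences. Their eigenvalues, in increasing order, are denoted by $\lambda_k(G)$ and $\lambda_k^{\nr}(G)$ for $0\le k\le n-1$. Since $1\le d_v\le \dm$ for all $v$, the min-max principle gives
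$$\lambda_k^{\nr}(G)\le\lambda_k(G)\le 2\dm .$$

\begin{thm}\label{thm:main}
For every $0\le k\le n-1$,
$$\lambda_k^{\nr}(G)\le\lambda_k(G)\le 10^7\;\frac{\dm\,(g+k)}{n}.$$
\end{thm}

Up to the value of the constant, which we have not tried to optimize, the bound on $\lambda_k^{\nr}$ is \cite[Theorem 1.1]{ACS18}. The stronger bound on $\lambda_k$ appears in \cite{KS26}.

\subsection{Length functions and separators}
A \emph{length function} on $G$ is a map $\omega:V\to[0,\infty)$. For $S\subset V$ put $\omega(S)=\sum_{v\in S}\omega(v)$. We identify a path with its set of vertices, and call $\omega(P)$ the \emph{length} of the path $P$. Let $\dist(u,v)$ be the least length of a path from $u$ to $v$. Both endpoints are counted, so $\dist(v,v)=\omega(v)$. As usual $\dist(v,S)=\min_{s\in S}\dist(v,s)$, which is $\infty$ if $S$ is empty.

For a real number $r>0$, a set $S\subset V$ is an \emph{$r$-separator} if every component of $G-S$ has at most $r$ vertices. The genus enters the proof of Theorem~\ref{thm:main} only through the following statement.

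\begin{thm}\label{thm:sep}
Let $\omega$ be a length function on $G$, and let $W,r>0$. There is a random set $A\subset V$ with the following properties.
\begin{enumerate}[\rm(i)]
\item For every $v\in V$ and $\rho\ge0$, we have $\Prob\bigl(\dist(v,A)\le\rho\bigr)\le 2\rho/W$.
\item Every outcome $A$ becomes an $r$-separator after adding at most $4g+3n/r$ paths, each of length at most $W$.
\end{enumerate}
\end{thm}

We first apply this to the point $\omega$ of least norm in the convex hull of the $r$-separators, with $r$ a small multiple of $n/(g+k)$. The theorem shows that $\|\omega\|^2=O(g+k)$, while balls of radius $1/2$ contain at most $2r$ vertices by the very definition of $\omega$. We then apply it again, to the same $\omega$, to cut $G$ into pieces with at most $n/(4k)$ vertices. Because balls are small, the $O(g+k)$ added paths come close to few vertices. So half of the vertices are far from the cut, and the distance to the cut supplies the test functions.

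Theorem~\ref{thm:sep} is a variant of classical results. Cutting along distance levels and then along paths of a spanning tree is the method of Lipton and Tarjan \cite{LT79}. It was extended to surfaces in \cite{GHT84}, to partitions of embedded graphs into many pieces by Aleksandrov and Djidjev \cite{AD96}, and to vertex costs in \cite{Dj00,ADGM06}. Shifted levels are familiar from \cite{KPR93}. The plan of finding a length function of small norm and then a partition with most vertices far from the boundary comes from \cite{BLR10,KLPT11}, which are the closest precedents for our proof. Lee \cite{Lee17} builds length functions from separators in the setting of unimodular random graphs, and the least norm argument is the usual duality for extremal length \cite{Duf62}. Our contribution is to perform both steps of that plan with Theorem~\ref{thm:sep}. This removes the flows, the crossing number inequalities and the padded decomposition theorems, and with them the losses in $g$.

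\subsection{Organization of the paper}
Section~\ref{sec:sep} proves two lemmas on embedded graphs and deduces Theorem~\ref{thm:sep}. Section~\ref{sec:eig} constructs the length function and proves Theorem~\ref{thm:main}.

\section{Separators in bounded genus graphs}\label{sec:sep}

\subsection{Embedded graphs}
We use Euler's formula, and the fact that every face of a connected graph $H$ embedded in an orientable surface of genus $g(H)$ is an open disk \cite[Proposition 3.4.1]{MT01}. In a rooted tree, a \emph{root path} is a path from the root to some vertex. The first lemma is the standard spanning tree argument of \cite{LT79,GHT84}; see also \cite{DMW17}.

\begin{lemma}\label{lem:paths}
Let $H$ be a connected graph with a rooted spanning tree $T$, let $U\subset V(H)$, and let $r>0$. There is a union $S$ of at most $4g(H)+3|U|/r$ root paths such that every component of $H-S$ contains at most $r$ vertices of $U$.
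\end{lemma}

\begin{proof}
Embed $H$ in a surface of genus $\gamma=g(H)$. Add diagonals, allowing loops and parallel edges, until every face has at most three corners. It suffices to prove the statement for this larger graph.

The tree $T$ does not disconnect the surface, so the duals of the edges outside $T$ form a connected graph on the set of faces. Let $T^*$ be a spanning tree of this graph, and let $X$ be the set of edges that are neither in $T$ nor dual to an edge of $T^*$. If there are $e$ edges, $p$ vertices and $f$ faces, Euler's formula gives
$$|X|=e-(p-1)-(f-1)=2\gamma .$$

Assign each vertex of $U$ to one face incident with it, and let the \emph{load} of a face be the number of vertices assigned to it. Root $T^*$ anywhere. As long as the remaining tree has load greater than $r$, mark a deepest node whose subtree has load greater than $r$, and discard that subtree. The set $Z$ of marked faces satisfies $|Z|\le |U|/r$, and every component of $T^*-Z$ has load at most $r$. Color each face outside $Z$ by its component in $T^*-Z$.

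Let $S$ be the union of the root paths to the ends of the edges in $X$ and to the corners of the faces in $Z$. There are at most $4\gamma+3|U|/r$ such paths. We claim that all faces around a vertex $v\notin S$ have the same color, and argue by induction from the leaves of $T$.

No face at $v$ is in $Z$, and no edge at $v$ is in $X$. Hence every edge at $v$ outside $T$ is dual to an edge of $T^*-Z$, and has the same color on both sides. The children of $v$ are not in $S$, so by induction the edges joining $v$ to its children also have the same color on both sides. Thus, on a full turn around $v$, the color can change only across the edge to the parent of $v$. It cannot change exactly once, and the claim follows.

Adjacent vertices share a face, so all faces incident with a given component of $H-S$ have one color. Their total load is at most $r$, which proves the lemma.
\end{proof}

The second lemma, a simple relative of the additivity theorems for the genus \cite{BHKY62,Mi87}, lets us pay for each handle only once. We write $H[U]$ for the subgraph induced on $U$, and $H/U$ for the simple graph obtained by contracting $U$ to one vertex. By convention $H/\emptyset=H$, and the empty graph has genus $0$.

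\begin{lemma}\label{lem:genus}
If $H$ is connected and $H[U]$ is connected or empty, then $g(H[U])+g(H/U)\le g(H)$.
\end{lemma}

\begin{proof}
Assume $U\ne\emptyset$, and embed $H$ in a surface of genus $g(H)$. A thin closed neighborhood $N$ of $H[U]$ is a connected surface of some genus $a\ge g(H[U])$, with $b\ge1$ boundary circles. Replace $N$ by a sphere $N'$ with $b$ holes, respecting orientations. The Euler characteristic increases by $2a$, so the result is a closed connected orientable surface of genus $g(H)-a$.

The edges leaving $U$ meet $\partial N=\partial N'$ in finitely many points. Join these points to one interior point of $N'$ by arcs in $N'$ that meet only there. This embeds $H/U$ in the new surface, so $g(H/U)\le g(H)-a$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sep}}
Fix a vertex $o$, put $h(v)=\dist(o,v)$, and let $T$ be a shortest path tree rooted at $o$. Thus $h(v)=h(u)+\omega(v)$ whenever $u$ is the parent of $v$. Attach to each vertex the interval
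$$I_v=[\,h(v)-\omega(v),\;h(v)\,].$$
Adjacent vertices have intersecting intervals. Indeed, if $u$ and $v$ are adjacent and $h(u)\le h(v)$, then $h(v)\le h(u)+\omega(v)$, so $h(u)\in I_u\cap I_v$.

Choose $\tau$ uniformly in $(-W,0]$, call the numbers $t_i=\tau+iW$, $i\in\mathbb Z$, the \emph{levels}, and set
$$A=\{v\in V:\ I_v\text{ contains a level}\}.$$

\smallskip
\noindent\emph{Proof of} (i). Suppose that a path of length at most $\rho$ joins $v$ to $A$. The union of the intervals of its vertices is an interval of length at most $\rho$ that contains both $h(v)$ and a level. So there is a level within $\rho$ of $h(v)$, and this has probability at most $2\rho/W$.

\smallskip
\noindent\emph{Proof of} (ii). Fix $\tau$. Put $U_i=\{v: h(v)<t_i\}$ and $V_i=U_i\setminus U_{i-1}$. We have $U_0=\emptyset$ and $U_i=V$ for large $i$, and each nonempty $U_i$ spans a subtree of $T$ containing $o$. For each $i$ with $V_i\neq\emptyset$, the graph
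$$G_i=G[U_i]/U_{i-1}$$
has the spanning tree $T[U_i]/U_{i-1}$, which we root at the image of $o$. By Lemma~\ref{lem:genus},
$$\sum_i g(G_i)\le\sum_i\Bigl(g(G[U_i])-g(G[U_{i-1}])\Bigr)=g .$$
Apply Lemma~\ref{lem:paths} to each $G_i$ with $U=V_i$. In total we obtain at most $4g+3n/r$ root paths.

From each root path chosen in $G_i$, keep only the vertices of $V_i\setminus A$. These are its vertices $v\in V_i$ with $I_v\subset(t_{i-1},t_i)$. Along the path, the intervals of the vertices in $V_i$ lie end to end in increasing order. The kept vertices are therefore consecutive and, if there are any, form a path in $G$ of length at most $W$. Let $B$ be the union of all these paths.

Let $K$ be a component of $G-(A\cup B)$. The intervals of its vertices contain no level, and adjacent vertices have intersecting intervals, so $K$ lies in a single $V_i$. It is then a connected subgraph of $G_i$ that avoids the root paths chosen in $G_i$. Hence $|K|\le r$. \qed

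\section{Eigenvalues of bounded genus graphs}\label{sec:eig}

\subsection{A length function with small balls}

\begin{prop}\label{prop:metric}
For every $r>0$ there is a length function $\omega$ on $G$ such that
$$\|\omega\|^2\le 8\Bigl(4g+\frac{3n}{r}\Bigr)\qquad\text{and}\qquad \bigl|\{v:\dist(x,v)\le \tfrac12\}\bigr|\le 2r\quad\text{for all }x\in V.$$
\end{prop}

\begin{proof}
Consider the convex hull in $\mathbb R^V$ of the indicator functions $\one_S$ of all $r$-separators $S$. It is nonempty, since $V$ is an $r$-separator. Let $\omega$ be its point of least norm. For every $r$-separator $S$ we then have $\langle\omega,\one_S-\omega\rangle\ge0$, that is,
\begin{equation}\label{eq:min}
\|\omega\|^2\le\omega(S).
\end{equation}
Apply Theorem~\ref{thm:sep} to $\omega$ and $r$, with $W=4$. By (ii) and \eqref{eq:min}, every outcome $A$ satisfies
$$\|\omega\|^2\le\omega(A)+4\Bigl(4g+\frac{3n}{r}\Bigr).$$
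If $v\in A$ then $\dist(v,A)\le\omega(v)$, so (i) gives $\Prob(v\in A)\le\omega(v)/2$. The expectation of $\omega(A)$ is thus at most $\|\omega\|^2/2$, and the first inequality follows.

Since $\omega$ lies in the convex hull, there is a random $r$-separator $S$ with $\Prob(v\in S)=\omega(v)$ for all $v$. Fix $x$, and let $K$ be the component of $x$ in $G-S$, with $K=\emptyset$ if $x\in S$. If $\dist(x,v)\le1/2$, then by the union bound a fixed shortest path from $x$ to $v$ avoids $S$ with probability at least $1/2$. So $\Prob(v\in K)\ge1/2$ for each such $v$. As $|K|\le r$ always, there are at most $2r$ such vertices.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
The case $k=0$ is trivial, and for $k>n/4$ the bound follows from $\lambda_k(G)\le2\dm$. Assume $1\le k\le n/4$, and put $q=g+k$. Proposition~\ref{prop:metric} with $r=n/(96q)$ gives a length function $\omega$ such that
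\begin{equation}\label{eq:omega}
\|\omega\|^2\le 2336\,q\qquad\text{and}\qquad\bigl|\{v:\dist(x,v)\le \tfrac12\}\bigr|\le\frac{n}{48q}\quad\text{for all }x\in V.
\end{equation}

\smallskip
\noindent\emph{The separator.} Set $W=4/9$ and $\rho=1/18$, so that $2\rho/W=1/4$ and $W+\rho=1/2$. Apply Theorem~\ref{thm:sep} to $\omega$ and $W$, now with $r=n/(4k)$. By (i), there is an outcome $A$ such that at most $n/4$ vertices are within distance $\rho$ of $A$. By (ii), we obtain an $n/(4k)$-separator $S$ by adding to $A$ at most $4g+12k\le12q$ paths of length at most $W$.

A vertex within distance $\rho$ of such a path is within distance $1/2$ of its first vertex. By \eqref{eq:omega}, at most $12q\cdot n/(48q)=n/4$ vertices are within distance $\rho$ of the added paths. Consequently the function
$$f(v)=\min\{\rho,\dist(v,S)\}$$
equals $\rho$ on at least half of the vertices, and $\|f\|^2\ge\rho^2n/2$.

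\smallskip
\noindent\emph{The test functions.} Partition $V$ into the components of $G-S$ and the singletons of $S$. Every part $K$ has at most $n/(4k)$ vertices. Put $f_K=f\,\one_K$, and consider the contribution of an edge $\{u,v\}$ to $\sum_K\En(f_K)$.

If $u$ and $v$ lie in the same part, the contribution is $(f(u)-f(v))^2\le\max\{\omega(u),\omega(v)\}^2$. Otherwise it is $f(u)^2+f(v)^2$, and one endpoint, say $v$, lies in $S$. Then $f(v)\le\omega(v)$ and $f(u)\le\omega(u)+\omega(v)$. In both cases the contribution is at most $3(\omega(u)^2+\omega(v)^2)$, so
\begin{equation}\label{eq:upper}
\sum_K\En(f_K)\le3\sum_v d_v\,\omega(v)^2\le 3\dm\|\omega\|^2 .
\end{equation}

\smallskip
\noindent\emph{The eigenvalue.} We finish by summing over the test functions, in the manner of Kr\"oger \cite{Kr92}. Let $\phi_0,\dots,\phi_{n-1}$ be orthonormal eigenfunctions of $\Delta$, with eigenvalues $\lambda_0(G),\dots,\lambda_{n-1}(G)$. Expanding $f_K$ in this basis gives
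$$\En(f_K)\ge\lambda_k(G)\Bigl(\|f_K\|^2-\sum_{j=0}^{k-1}\langle f_K,\phi_j\rangle^2\Bigr).$$
Since $\|f_K\|^2\le\rho^2n/(4k)$, the Cauchy--Schwarz inequality gives, for each $j$,
$$\sum_K\langle f_K,\phi_j\rangle^2\le\frac{\rho^2n}{4k}\sum_K\sum_{v\in K}\phi_j(v)^2=\frac{\rho^2n}{4k}.$$
Summing over $K$ and using $\sum_K\|f_K\|^2=\|f\|^2\ge\rho^2n/2$, we obtain
\begin{equation}\label{eq:lower}
\sum_K\En(f_K)\ge\lambda_k(G)\Bigl(\frac{\rho^2n}{2}-k\cdot\frac{\rho^2n}{4k}\Bigr)=\lambda_k(G)\,\frac{\rho^2n}{4}.
\end{equation}
Together, \eqref{eq:omega}, \eqref{eq:upper} and \eqref{eq:lower} give
$$\lambda_k(G)\le\frac{12\,\dm\|\omega\|^2}{\rho^2n}\le 12\cdot18^2\cdot2336\;\frac{\dm\,q}{n}\le10^7\;\frac{\dm(g+k)}{n}.$$
This proves Theorem~\ref{thm:main}. \qed

\begin{remark}
The valences are used only in \eqref{eq:upper} and in the bound $\lambda_k(G)\le2\dm$. The same proof therefore bounds the eigenvalues of the Laplacian with arbitrary nonnegative edge weights, with $\dm$ replaced by the largest total weight of the edges at a vertex. This recovers the bound of \cite{KS26} on reweighted eigenvalues in the case of the uniform distribution on $V$.
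\end{remark}

\end{document}
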